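\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\res}{res}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\GO}{\Gamma_\Omega}

\begin{document}
\title{Invariant trilinear forms and Rankin-Cohen brackets\\ on tube-type domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three irreducible principal series representations on the Shilov boundary of a tube-type domain of rank $r$ are shown to carry exactly $r+1$ independent \emph{invariant trilinear forms} when a parity condition holds, and none otherwise. For reducible representations the number $r+1$ persists outside a set of codimension three. The forms are obtained from integrals twisted by the \emph{Maslov index}, and the \emph{Rankin-Cohen brackets} are recovered as their residues.
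\end{abstract}
\bigskip

{2020 MSC. Primary 22E46; Secondary 32M15, 33C67}

\section*{Introduction}

The Rankin-Cohen brackets are differential operators which map the tensor product of two holomorphic representations to a third one. On symmetric domains they were constructed by L. Peng and G. Zhang (see \cite{pz}, and \cite{kp} for another approach). J.-L. Clerc \cite{c} described the scalar-valued brackets of a tube-type domain by a Rodrigues formula, and R. Nakahama \cite{n} obtained the Plancherel formula for the tensor product. The same operators act on the principal series of the Shilov boundary (see \cite{bck}), but they reach only a discrete set of target weights. The full problem is to find \emph{all} covariant bilinear operators, local or not. By duality, this amounts to finding the invariant trilinear forms on three principal series.

In real rank one this problem has a long history. For $SL(2,\mathbb R)$ see \cite{mo,lo,br}. For the conformal group of the sphere, Clerc and \O rsted \cite{co2} located the poles of the natural triple integral and proved generic uniqueness. Bi-differential operators were then found among the residues \cite{bc}, and the singular parameters were treated in \cite{c2}. For other groups see \cite{ckop,bkz}. In higher rank, meromorphic families of such integrals are constructed in \cite{moo}, and general bounds for multiplicities are the subject of \cite{ko}. On the Shilov boundary of a tube-type domain of rank $r$, triples of points form finitely many orbits \cite{cn}. Among them $r+1$ are open, and these are separated by the Maslov index \cite{co1}. Bruhat's method therefore predicts $r+1$ forms for \emph{generic} parameters. We know of no earlier determination of the multiplicity for all irreducible triples, or of the exact poles, in arbitrary rank.

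The present paper obtains both, uniformly for $\mathfrak{sp}(2r,\mathbb R)$, $\mathfrak{su}(r,r)$, $\mathfrak{so}^*(4r)$, $\mathfrak{so}(2,n)$ and $\mathfrak e_{7(-25)}$. The principal series $I(a,b)$ of the universal covering group depend on two complex parameters. The results are the following.
\smallskip

$i)$ For three irreducible representations $I(a_i,b_i)$, the space of invariant trilinear forms has dimension $r+1$ if $\sum(a_i-b_i)\in2\mathbb Z$, and is zero otherwise. Every invariant form on $K$-finite vectors is continuous, and is determined by $r+1$ explicit test vectors (Theorems \ref{mult} and \ref{irred}).

$ii)$ Under the same parity condition, but without irreducibility, the dimension is always at least $r+1$. It equals $r+1$ outside an explicit set of codimension three, and this codimension is optimal (Theorem \ref{codim}, Proposition \ref{jump}).

$iii)$ The triple integrals become entire after division by four Gamma functions of the cone. Their value on constants is a hypergeometric series of type ${}_3F_2$ of the Jordan algebra (Theorems \ref{entire} and \ref{hyper}).

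$iv)$ The Rankin-Cohen brackets of \cite{c} are residues of these integrals (Theorem \ref{RC}).
\smallskip

The proof of the upper bound does not examine the singular orbits. The constant function satisfies the Hua equations (cf \cite{jk}). We convert them into a single relation on Laurent polynomials, written with Dunkl operators \cite{du}, and use it to reduce monomials, somewhat as Aomoto did for Selberg's integral \cite{ao}. The same relation yields a Bernstein-Sato identity, which plays the part of the one in \cite{bc}. The exact dimension on the exceptional set of codimension three is not determined here.
\bigskip

\centerline{\bf CONTENTS}
\bigskip

{\bf 1. Geometric and representation-theoretic background}

\hskip 1cm 1.1 The Shilov boundary

\hskip 1cm 1.2 The principal series
\smallskip

{\bf 2. Trilinear forms on the Shilov boundary}

\hskip 1cm 2.1 Definition of the triple integrals

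\hskip 1cm 2.2 Existence for all parameters
\smallskip

{\bf 3. The multiplicity theorem}

\hskip 1cm 3.1 The fundamental relation

\hskip 1cm 3.2 Reduction of monomials and a Bernstein-Sato identity

\hskip 1cm 3.3 Dimension of the space of trilinear forms
\smallskip

{\bf 4. The family $\big(\widetilde T_s\big)_{s\in\mathbb C^6}$}

\hskip 1cm 4.1 The holomorphic normalization

\hskip 1cm 4.2 The value on constants

\hskip 1cm 4.3 Rankin-Cohen brackets as residues

\hskip 1cm 4.4 Further investigations

\section{Geometric and representation-theoretic background}

\subsection{The Shilov boundary}

The facts collected in this subsection are standard, see \cite{fk}. Let $V$ be a simple Euclidean Jordan algebra with unit $e$, dimension $n$, rank $r$ and characteristic number $d$. Put
\[\rho=\frac nr=1+\frac d2(r-1)\ .\]
The form $(x,y)=\tr(xy)$ is extended bilinearly to $\mathbb V=V\otimes\mathbb C$, and $A^t$ is the transpose of an operator $A$ for this form. Let $L(x)$ be the multiplication by $x$ and $P$ the quadratic representation. Then $\Tr L(x)=\rho\tr x$.

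Fix a Jordan frame $c_1,\dots,c_r$, with Peirce spaces $V_{ij}$ $(i<j)$ of dimension $d$. For $u=\sum u_ic_i$, the operators $L(u)$ and $P(u)$ act on $V_{ij}$ by $\frac12(u_i+u_j)$ and $u_iu_j$. A unit vector $w\in V_{ij}$ satisfies $w^2=\frac12(c_i+c_j)$. Let $(e_\alpha)$ be an orthonormal basis of $V$ made of the $c_i$ and of vectors of the $V_{ij}$.

The Gamma function $\GO(z)$ of the cone is a constant multiple of $\prod_{j=0}^{r-1}\Gamma(z-\frac d2j)$. Its set of poles is
\[\Lambda=\Big\{\frac d2j-l\ :\ 0\le j\le r-1,\ l\in\mathbb N\Big\}\ ,\]
and
\[\GO(z+1)=\beta(z)\,\GO(z),\qquad \beta(z)=\prod_{j=0}^{r-1}\Big(z-\frac d2j\Big)\ .\]
The set $\Lambda^*=\Lambda+\mathbb Z$ is either $\mathbb Z$ or $\frac12\mathbb Z$, and it contains $\rho$.

Let $\mathcal D\subset\mathbb V$ be the bounded realization of the tube domain, and $S=\{x\in\mathbb V:\overline x=x^{-1}\}$ its Shilov boundary. Let $G$ be the neutral component of the automorphism group of $\mathcal D$, $\mathfrak g$ its Lie algebra, and $K$ the stabilizer of $0$. The group $K$ acts linearly and is transitive on $S$. The stabilizer $M$ of $e$ in $K$ consists of automorphisms of $V$. The algebra $\mathfrak k_{\mathbb C}$ contains the operators $L(w)$, and
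\begin{equation}\label{logdet}
(x^{-1},Ax)=\rho^{-1}\Tr A,\qquad A\in\mathfrak k_{\mathbb C}\ .
\end{equation}
Every pair in $S\times S$ is $K$-conjugate to a pair $(\sum u_ic_i,e)$, where the $u_i$ have modulus $1$ and are unique up to order.

For example, if $V$ is the algebra of real symmetric matrices, then $S$ is the set of unitary symmetric matrices, that is, the Lagrangian Grassmannian. The $u_i$ attached to $(x,x')$ are the eigenvalues of $xx'^{-1}$.

On the universal covering $\widetilde G$ there is a well-defined cocycle
\[\log\kappa(g,z)=\frac1{2\rho}\log\Det Dg(z),\qquad z\in\overline{\mathcal D}\ .\]
The $K$-invariant probability measure on $S$ satisfies $d(gx)=|\kappa(g,x)|^{2\rho}dx$.

Let $h(z,w)$ be the generic norm. For $w\in S$ it equals $\det(w-z)/\det w$. The subset of $\overline{\mathcal D}\times\overline{\mathcal D}$ where $h\neq0$ is star-shaped, so $\log h$ is defined there by $\log h(0,0)=0$. One has $\log h(w,z)=\overline{\log h(z,w)}$, $|\arg h|\le r\pi/2$, and
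\begin{equation}\label{covh}
\log h(gz,gw)=\log\kappa(g,z)+\log h(z,w)+\overline{\log\kappa(g,w)}\ .
\end{equation}
Two points of $S$ are \emph{transverse} if $h$ does not vanish on them. For three mutually transverse points, the \emph{Maslov index} is
\[\iota(x_1,x_2,x_3)=\frac2\pi\big(\arg h(x_1,x_2)+\arg h(x_2,x_3)+\arg h(x_3,x_1)\big)\ .\]
It is locally constant and takes the values $r-2p$, $0\le p\le r$. Its level sets are the open $G$-orbits in $S^3$ (see \cite{co1,cn}).

\subsection{The principal series}

For $a,b\in\mathbb C$, let $I(a,b)$ be the representation of $\widetilde G$ on $C^\infty(S)$ given by
\[\pi_{a,b}(g^{-1})f(x)=\kappa(g,x)^a\,\overline{\kappa(g,x)}^{\,b}f(gx)\ .\]
Integration over $S$ is an invariant pairing between $I(a,b)$ and $I(\rho-a,\rho-b)$.

The $K$-finite vectors are the restrictions to $S$ of polynomials in $x$ and $(\det x)^{-1}$. All derivatives below are holomorphic derivatives of these functions. Differentiating along the vector fields $v-P(z)\overline v$ shows that the action of $\mathfrak g_{\mathbb C}$ is generated by the operators
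\begin{equation}\label{XY}
X_v=\partial_{P(x)v}+a\,(x,v),\qquad Y_v=\partial_v-b\,(x^{-1},v),\qquad v\in\mathbb V\ .
\end{equation}

We use the following description, for which see \cite{sa,oz}. The $K$-finite vectors form a sum of inequivalent irreducible spaces $\mathcal P_\m$, indexed by the integer sequences $m_1\ge\dots\ge m_r$. Let $(\epsilon_j)$ be the standard basis of $\mathbb Z^r$. For $f\in\mathcal P_\m$,
\[(x,v)f=\sum_jf_j^+,\qquad (x^{-1},v)f=\sum_jf_j^-,\qquad f_j^\pm\in\mathcal P_{\m\pm\epsilon_j}\ .\]
The map $(v,f)\mapsto f_j^\pm$ is nonzero whenever $\m\pm\epsilon_j$ is non-increasing, and
\begin{equation}\label{trans}
X_vf=\sum_j\Big(a+m_j-\frac d2(j-1)\Big)f_j^+,\qquad
Y_vf=-\sum_j\Big(b-m_j-\frac d2(r-j)\Big)f_j^-\ .
\end{equation}

\begin{lemma}\label{cyclic}
$i)$ If $a,b\notin\Lambda$, the constant $1$ generates the $K$-finite vectors of $I(a,b)$.

$ii)$ $I(a,b)$ is irreducible if and only if $a,b\notin\Lambda^*$.

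$iii)$ Multiplication by $\det x$ is an isomorphism from $I(a+1,b-1)$ onto $I(a,b)$.
\end{lemma}
\begin{proof}
Any $\m$ is reached from $0$ by first raising non-negative entries and then lowering non-positive ones. If $a,b\notin\Lambda$, the coefficients of \eqref{trans} met on the way are nonzero. This proves $i)$.

If $a,b\notin\Lambda^*$, no coefficient vanishes and the representation is irreducible. If $a+m-\frac d2(j-1)=0$ for an integer $m$, the $\mathcal P_\m$ with $m_j\le m$ span a proper submodule. The argument for $b$ is the same. Finally $iii)$ follows from \eqref{XY}, because $\partial_v\log\det x=(x^{-1},v)$.
\end{proof}

The isomorphisms in $iii)$ will be called \emph{twists}.

\section{Trilinear forms on the Shilov boundary}

\subsection{Definition of the triple integrals}

Let $I_i=I(a_i,b_i)$ for $i=1,2,3$, and put $\lambda_i=a_i+b_i$. Denote by $\Tri(a,b)$ the space of continuous $\widetilde G$-invariant trilinear forms on $I_1\times I_2\times I_3$. Its elements are distributions on $S^3$. It is contained in the space $\Tri^{alg}(a,b)$ of $\mathfrak g$-invariant trilinear forms on the $K$-finite vectors.

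If $\sum(a_i-b_i)\in2\mathbb Z$, a twist brings the parameter into the five-dimensional space
\[\mathfrak P=\{(a,b)\in\mathbb C^6\ :\ a_1+a_2+a_3=b_1+b_2+b_3\}\ .\]
On $\mathfrak P$ define
\[\sigma_0=a_1+a_2+a_3-\rho,\qquad \sigma_i=\sigma_0+\rho-\lambda_i\quad(i=1,2,3)\ .\]

To $s=(s_{ij})_{i\ne j}\in\mathbb C^6$, where $1\le i,j\le3$, attach the parameter
\[a_i=\rho+\sum_{j\neq i}s_{ij},\qquad b_i=\rho+\sum_{j\neq i}s_{ji}\ .\]
Let $(\varepsilon_{ij})$ be the standard basis of $\mathbb C^6$. The map $s\mapsto(a,b)$ is onto $\mathfrak P$, and its fibres are the lines of direction
\[\omega=\varepsilon_{12}+\varepsilon_{23}+\varepsilon_{31}-\varepsilon_{21}-\varepsilon_{32}-\varepsilon_{13}\ .\]
For $\{i,j,k\}=\{1,2,3\}$ one has $\sigma_k=\rho+s_{ij}+s_{ji}$. Moreover $\sigma_0=\sigma_1+\sigma_2+\sigma_3-\rho$.

Define
\[\mathcal K_s=\prod_{i\ne j}h(x_i,x_j)^{s_{ij}},\qquad
T_s(f_1,f_2,f_3)=\int_{S^3}\mathcal K_s\,f_1(x_1)f_2(x_2)f_3(x_3)\,dx_1dx_2dx_3\ .\]
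Moving along a fibre twists the kernel by the Maslov index:
\begin{equation}\label{maslov}
\mathcal K_{s+\theta\omega}=e^{i\pi\theta\iota}\,\mathcal K_s\ .
\end{equation}

\begin{proposition}\label{mero}
The integral $T_s$ converges when $\Re\sigma_k>\rho$ for $k=1,2,3$. It extends to a meromorphic family of distributions, with poles in a locally finite family of hyperplanes of the form
\[n_1\sigma_1+n_2\sigma_2+n_3\sigma_3=\mathrm{const},\qquad n_k\in\mathbb N\ .\]
Off the poles, the $r+1$ forms $T_{s+\theta_q\omega}$, where $\theta_q=q/(r+1)$ and $0\le q\le r$, are independent elements of $\Tri(a,b)$.
\end{proposition}
\begin{proof}
The kernel is bounded in the stated region, and invariance follows from \eqref{covh} by a change of variables.

On $S\times S$ one has $h(x,x')/h(x',x)=(-1)^r\det x/\det x'$. Hence, near any point of $S^3$, the function $\arg h(x_i,x_j)$ is the sum of an analytic function and of a locally constant function taking finitely many values. So $\mathcal K_s$ is locally a finite sum of terms
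\[\phi_s\,\mathbf 1_U\,|h(x_2,x_3)|^{\sigma_1-\rho}|h(x_3,x_1)|^{\sigma_2-\rho}|h(x_1,x_2)|^{\sigma_3-\rho}\ .\]
Here $\phi_s$ is analytic and entire in $s$, and $U$ is a union of components of the set where the three factors $h$ are nonzero. Resolution of singularities gives the continuation and the shape of the poles, as in \cite{at}. Invariance persists by analytic continuation.

On mutually transverse triples, $T_s$ is given by the function $\mathcal K_s$ for every $s$. Independence follows from \eqref{maslov}, since the matrix $\big(e^{i\pi\theta_q(r-2p)}\big)_{p,q}$ is invertible.
\end{proof}

\subsection{Existence for all parameters}

The following passage to the limit is a standard device (cf \cite{gss}).

\begin{proposition}\label{lower}
Let $t\mapsto s(t)$ be a complex line which is not contained in a polar hyperplane. There are $r+1$ families of invariant forms along this line which are holomorphic near $t=0$ and independent at $t=0$. In particular,
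\[\dim\Tri(a,b)\ge r+1\qquad\text{for every }(a,b)\in\mathfrak P\ .\]
\end{proposition}
\begin{proof}
Let $\mathcal O$ be the ring of holomorphic germs at $t=0$. Consider the combinations of the $T_{s(t)+\theta_q\omega}$ with meromorphic coefficients. Those which are holomorphic at $0$ form an $\mathcal O$-module $\mathcal M$ of rank $r+1$. Evaluation on $r+1$ suitable test functions embeds $\mathcal M$ in $\mathcal O^{r+1}$, so $\mathcal M$ is free.

An element of $\mathcal M$ which vanishes at $0$ lies in $t\mathcal M$. Hence the values at $0$ of a basis of $\mathcal M$ are independent. They are invariant by continuity. For the last assertion, take a line of direction $(1,\dots,1)$.
\end{proof}

\section{The multiplicity theorem}

The upper bound is reached in three steps. In subsection 3.1, an invariant form is encoded by a linear form $\tau$ on Laurent polynomials, and a relation satisfied by $\tau$ is computed. In subsection 3.2, this relation is examined at $u=0,\infty$ and at $u=1$. In subsection 3.3, the results are combined with Proposition \ref{lower}.

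\subsection{The fundamental relation}

\begin{lemma}\label{det}
Let $a_3,b_3\notin\Lambda$ and $T\in\Tri^{alg}(a,b)$. Then $T$ is determined by the linear form $F\mapsto T(F\otimes1)$ on $I_1\otimes I_2$. If $\nu=\sum(a_i-b_i)\notin2\mathbb Z$, then $T=0$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{cyclic} $i)$ and the invariance of $T$.

The form $T(\cdot\otimes1)$ factors through the projection onto the functions $F$ such that $\kappa(k,0)^\nu F(kx,kx')=F(x,x')$ for all $k$ in the preimage $\widetilde K$ of $K$. The element $k=\exp\big(2i\pi L(c_1)\big)$ fixes every $\sum u_ic_i$, and $\log\kappa(k,0)=i\pi$. If $\nu\notin2\mathbb Z$, such a function $F$ therefore vanishes at all pairs $(\sum u_ic_i,e)$, hence everywhere.
\end{proof}

Let now $(a,b)\in\mathfrak P$. Then $T(\cdot\otimes1)$ is determined by its values on the $K$-invariant functions $F(x,x')$. Restriction to the pairs $(\sum u_ic_i,e)$ identifies these functions with the symmetric elements of
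\[\mathcal A=\mathbb C[u_1^{\pm1},\dots,u_r^{\pm1}]\ .\]
For instance, the functions $\Phi_j$ defined by
\[h(tx,x')=\sum_{j=0}^r(-t)^j\,\Phi_j(x,x')\]
correspond to the elementary symmetric polynomials. Let $\tau=\tau_T$ be the permutation-invariant linear form on $\mathcal A$ which agrees with $T(\cdot\otimes1)$ on symmetric elements.

Write $\partial_i=\partial/\partial u_i$. For $j\ge2$, let $t_j$ exchange $u_1$ and $u_j$. Introduce the following operators on $\mathcal A$:
\[\delta_j=\frac{1-t_j}{u_1-u_j},\qquad
\Theta=u_1\partial_1+\frac d2\sum_{j\ge2}u_j\delta_j,\qquad
\Theta'=u_1\partial_1+\frac d2\sum_{j\ge2}u_1\delta_j\ ,\]
\begin{equation}\label{R}
\mathcal R=\big[(u_1-1)\Theta+a_1u_1+a_2-\rho\big]\,\big[u_1^{-1}(\Theta'-b_1)-\Theta-b_2\big]-a_3(\rho-b_3)\ .
\end{equation}

\begin{proposition}\label{fund}
Let $(a,b)\in\mathfrak P$ and $T\in\Tri^{alg}(a,b)$. Then $\tau(\mathcal Rg)=0$ for every $g\in\mathcal A$.
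\end{proposition}
\begin{proof}
For $A\in\mathfrak k_{\mathbb C}$, formulas \eqref{XY} and \eqref{logdet} give the Hua equation in $I_3$:
\[\sum_\alpha Y_{Ae_\alpha}X_{e_\alpha}1=a_3\Tr A-a_3b_3\,(x^{-1},Ax)=\rho^{-1}a_3(\rho-b_3)\Tr A\ .\]
Let $X_v,Y_v$ now act on $I_1\otimes I_2$. By invariance, $T(\cdot\otimes1)$ vanishes on
\[\sum_\alpha X_{e_\alpha}Y_{Ae_\alpha}F-\rho^{-1}a_3(\rho-b_3)(\Tr A)\,F\]
for every $K$-finite $F$. By linearity, for every $K$-finite function $A(x,x')$ with values in $\mathfrak k_{\mathbb C}$, it vanishes on
\begin{equation}\label{null}
\sum_\alpha X_{e_\alpha}(\Psi,e_\alpha)-\rho^{-1}a_3(\rho-b_3)\Tr A,
\qquad\text{where }\ \Psi=\sum_\alpha Y_{e_\alpha}\big(A^te_\alpha\big)\ .
\end{equation}

We now choose $A$. The operator $\mathcal R$ commutes with the permutations of $u_2,\dots,u_r$, so we may assume that $g$ is symmetric in these variables. Then $g=\sum_l\varphi_lu_1^l$ with $\varphi_l$ symmetric. The map $H(x)=\sum_l\varphi_l(x,e)\,x^l$ is $M$-equivariant, and at $u=\sum u_ic_i$ it equals $\sum H_ic_i$, with $H_1=g$ and $H_j=t_jg$. If the $u_i$ are distinct, its derivatives at $u$ are
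\begin{equation}\label{der}
\partial_{c_i}H=\sum_l(\partial_iH_l)\,c_l,\qquad
\partial_wH=\frac{H_i-H_j}{u_i-u_j}\,w\quad(w\in V_{ij})\ .
\end{equation}
Define $A$ by $A(kx,ke)=k\,L(H(x))\,k^{-1}$ for $k\in K$. Then
\[A(kx,kx')=kA(x,x')k^{-1},\qquad \Psi(kx,kx')=(k^t)^{-1}\Psi(x,x')\ .\]
So the function \eqref{null} is $K$-invariant, and it is enough to compute it at $(u,e)$.

Denote by $\partial$ and $\partial'$ the derivatives in $x$ and $x'$. The equivariance under $L(w)\in\mathfrak k_{\mathbb C}$ eliminates $\partial'$ at $(u,e)$:
\begin{equation}\label{elim}
\partial'_wA^t=-\partial_{uw}A^t+[L(H),L(w)],\qquad
\partial'_w\Psi=-\partial_{uw}\Psi-w\Psi\ .
\end{equation}
The first identity gives
\[\Psi(u,e)=\sum_\alpha\big(\partial_{(e-u)e_\alpha}H\big)\,e_\alpha+\sum_\alpha\big(He_\alpha^2-e_\alpha(He_\alpha)\big)-(b_1u^{-1}+b_2e)H\ .\]
The vector $e_\alpha=c_i$ contributes $(1-u_i)(\partial_iH_i)c_i$ to the first sum and $0$ to the second. A vector $e_\alpha\in V_{ij}$ contributes, respectively,
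\[\Big(1-\frac{u_i+u_j}2\Big)\frac{H_i-H_j}{u_i-u_j}\,\frac{c_i+c_j}2\qquad\text{and}\qquad\frac{H_i-H_j}4\,(c_i-c_j)\ .\]
Hence $\Psi(u,e)=\sum\Psi_ic_i$, with $\Psi_j=t_j\Psi_1$ and
\begin{equation}\label{Psi}
\begin{split}
\Psi_1&=(1-u_1)\partial_1g+\frac d2\sum_{j\ge2}(1-u_j)\delta_jg-(b_1u_1^{-1}+b_2)g\\
&=\big[u_1^{-1}(\Theta'-b_1)-\Theta-b_2\big]g\ .
\end{split}
\end{equation}

Thus $\Psi(\cdot,e)$ is a map of the same kind as $H$, and \eqref{der} applies to it. The second identity in \eqref{elim} gives, at $(u,e)$,
\begin{align*}
\sum_\alpha X_{e_\alpha}(\Psi,e_\alpha)
&=\sum_\alpha\big(\partial_{(P(u)-L(u))e_\alpha}\Psi,e_\alpha\big)-\rho\tr\Psi+(a_1u+a_2e,\Psi)\\
&=\sum_i\big[(u_i^2-u_i)\partial_i+a_1u_i+a_2-\rho\big]\Psi_i\\
&\qquad+d\sum_{i<j}\Big(u_iu_j-\frac{u_i+u_j}2\Big)\frac{\Psi_i-\Psi_j}{u_i-u_j}\ .
\end{align*}
Since $2u_iu_j-u_i-u_j=(u_i-1)u_j+(u_j-1)u_i$, this is $r$ times the symmetrization of
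\[\big[(u_1-1)\Theta+a_1u_1+a_2-\rho\big]\Psi_1\ .\]
Finally $\Tr A=\rho\sum H_i$. So \eqref{null} is $r$ times the symmetrization of $\mathcal Rg$.
\end{proof}

\subsection{Reduction of monomials and a Bernstein-Sato identity}

\begin{proposition}\label{red}
Let $(a,b)\in\mathfrak P$ with $a_1,b_1,a_2,b_2\notin\Lambda$, and let $T\in\Tri^{alg}(a,b)$. If $T(\Phi_j\otimes1)=0$ for $0\le j\le r$, then $\tau=0$.
\end{proposition}
\begin{proof}
For $\m\in\mathbb Z^r$ let $E(\m)=\sum m_i(m_i-1)$. This is a non-negative integer, and it vanishes exactly when $\m\in\{0,1\}^r$. So the hypothesis says that $\tau(u^\m)=0$ when $E(\m)=0$. We argue by induction on $E$.

Put $p=m_1$, $q=m_j$ and $\eta=\epsilon_1-\epsilon_j$. Then
\[u_j\delta_ju^\m=\sum_{l=1}^{p-q}u^{\m-l\eta}-\sum_{l=0}^{q-p-1}u^{\m+l\eta},\qquad
u_1\delta_ju^\m=\sum_{l=0}^{p-q-1}u^{\m-l\eta}-\sum_{l=1}^{q-p}u^{\m+l\eta}\ ,\]
empty sums being zero. The function $E$ is symmetric and strictly convex. It follows that
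\smallskip

$(\ast)$ the exponents $\m'$ occurring in $\Theta u^\m$ satisfy $E(\m')\le E(\m)$ and $E(\m'+\epsilon_1)\le E(\m+\epsilon_1)$, while those occurring in $\Theta'u^\m$ satisfy $E(\m')\le E(\m)$ and $E(\m'-\epsilon_1)\le E(\m-\epsilon_1)$.
\smallskip

Split $\mathcal R=-\mathcal R_++\mathcal R_0-\mathcal R_-$ into its parts of degree $1,0,-1$:
\begin{align*}
\mathcal R_+&=u_1(\Theta+a_1)(\Theta+b_2),\qquad \mathcal R_-=(\Theta+\rho-a_2)\,u_1^{-1}(\Theta'-b_1),\\
\mathcal R_0&=u_1(\Theta+a_1)u_1^{-1}(\Theta'-b_1)+(\Theta+\rho-a_2)(\Theta+b_2)-a_3(\rho-b_3)\ .
\end{align*}
By $(\ast)$, on the exponents occurring in $\mathcal R_\pm u^\m$ the function $E$ is at most $E(\m\pm\epsilon_1)$. On those occurring in $\mathcal R_0u^\m$ it is at most $E(\m)$.

Let $E(\n)>0$. After a permutation, either $n_1\ge2$ is the largest entry of $\n$, or $n_1\le-1$ is the smallest. Let $k$ be the number of indices $j\ge2$ with $n_j=n_1$. Write $\equiv$ for equality modulo monomials on which $E$ is less than $E(\n)$.

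In the first case take $\m=\n-\epsilon_1$. Then $E(\m-\epsilon_1)\le E(\m)<E(\n)$, so that $\mathcal Ru^\m\equiv-\mathcal R_+u^\m$. Here $q\le p+1$ for every $j$, and the explicit formulas give
\[u_1\Theta u^\m\equiv\xi u^\n,\qquad \xi=n_1-1-\frac d2k\in-\Lambda\ .\]
Using $(\ast)$ for the second factor of $\mathcal R_+$, we get
\[\mathcal Ru^\m\equiv-(\xi+a_1)(\xi+b_2)\,u^\n\ .\]

In the second case take $\m=\n+\epsilon_1$. Then $E(\m+\epsilon_1)\le E(\m)<E(\n)$, so that $\mathcal Ru^\m\equiv-\mathcal R_-u^\m$. Put $\xi'=n_1+1+\frac d2k\in\Lambda$. The explicit formulas give
\[u_1^{-1}\Theta'u^\m\equiv\xi'u^\n,\qquad
(\Theta+\rho)u^\n\equiv\Big(n_1-\frac d2(r-1-k)+\rho\Big)u^\n=\xi'u^\n\ .\]
Hence
\[\mathcal Ru^\m\equiv-(\xi'-a_2)(\xi'-b_1)\,u^\n\ .\]

In both cases the coefficient of $u^\n$ is nonzero. Proposition \ref{fund} and the induction hypothesis give $\tau(u^\n)=0$.
\end{proof}

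Next put $y_i=1-u_i$, and $y_I=\prod_{i\in I}y_i$ for $I\subset\{1,\dots,r\}$. Let $\mathfrak a_l$ be the ideal of $\mathcal A$ generated by the $y_I$ with $|I|=l$. Thus $\mathfrak a_0=\mathcal A$, the ideal $\mathfrak a_1$ is that of the point $(1,\dots,1)$, and $\mathfrak a_r$ is generated by $y_1\cdots y_r=h(u,e)$.

\begin{lemma}\label{step}
Let $0\le l<r$ and $g\in\mathfrak a_l$. There is $g'\in\mathfrak a_{l+1}$, depending polynomially on $(a,b)\in\mathfrak P$, such that for every $T\in\Tri^{alg}(a,b)$
\[\Big(\sigma_0-\frac d2l\Big)\Big(\sigma_3-\frac d2l\Big)\,\tau(g)=\tau(g')\ .\]
\end{lemma}
\begin{proof}
Let $\Xi=-y_1\partial_1-\frac d2\sum_jy_j\delta_j$. By \eqref{Psi}, the right factor in \eqref{R} is $-(\Xi+b_1u_1^{-1}+b_2)$. For $\psi\in\mathcal A$, the element $\delta_j\psi$ is fixed by $t_j$, so $\tau(y_1u_j\delta_j\psi)=\tau(u_1y_j\delta_j\psi)$. Hence $\tau\big((u_1-1)\Theta\psi\big)=\tau(u_1\Xi\psi)$. Proposition \ref{fund} therefore says that $\tau\circ\mathcal R'=0$, where
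\[\mathcal R'=(u_1\Xi+a_1u_1+a_2-\rho)(\Xi+b_1u_1^{-1}+b_2)+a_3(\rho-b_3)\ .\]

One has $\delta_j(\psi y_I)=(\delta_j\psi)y_I+(t_j\psi)\,\delta_jy_I$, and $y_j\delta_jy_I$ is either $0$ or $\pm y_{I'}$ with $|I'|=|I|$. So $\Xi$ preserves each of the ideals $\mathfrak a_0,\dots,\mathfrak a_r$.

By linearity and permutation invariance, assume that $g=\psi y_I$ with $|I|=l$ and $1\notin I$. Compute modulo $\mathfrak a_{l+1}$. The elements $y_1g$ and $y_1\partial_1g$ are zero, and so is $y_j\delta_jg$ for $j\notin I$. For $j\in I$,
\[y_j\delta_jg=(y_j\delta_j\psi+t_j\psi)\,y_I=(y_1\delta_j\psi+\psi)\,y_I\equiv g\ .\]
Thus $u_1g\equiv g$ and $\Xi g\equiv zg$, with $z=-\frac d2l$. It follows that $\mathcal R'$ multiplies $g$ by
\[(z+a_1+a_2-\rho)(z+b_1+b_2)+a_3(\rho-b_3)=(z+\sigma_0)(z+\sigma_3)\]
modulo $\mathfrak a_{l+1}$. Take $g'=(z+\sigma_0)(z+\sigma_3)g-\mathcal R'g$.
\end{proof}

Denote by $hT$ the product of $T$ by the function $h(x_1,x_2)$. By \eqref{covh} it is an invariant form for the parameter in which $a_1$ and $b_2$ are increased by $1$. This shift increases $\sigma_0$ and $\sigma_3$ by $1$, and leaves $\sigma_1,\sigma_2,a_3,b_3$ unchanged. For example $hT_s=T_{s+\varepsilon_{12}}$.

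\begin{proposition}\label{BS}
For $g\in\mathcal A$ there is $g''\in\mathcal A$, depending polynomially on $(a,b)\in\mathfrak P$, such that for every $T\in\Tri^{alg}(a,b)$
\begin{equation}\label{bs}
\beta(\sigma_0)\,\beta(\sigma_3)\,\tau_T(g)=\tau_{hT}(g'')\ .
\end{equation}
If $g\in\mathfrak a_1$, one may take $g''$ divisible by $\sigma_0\sigma_3$. If $a_3,b_3\notin\Lambda$ and $\beta(\sigma_0)\beta(\sigma_3)\ne0$, the map $T\mapsto hT$ is injective.
\end{proposition}
\begin{proof}
Apply Lemma \ref{step} for $l=0,\dots,r-1$ in turn. If $g\in\mathfrak a_1$, start at $l=1$ and multiply the result by $\sigma_0\sigma_3$. Injectivity follows from Lemma \ref{det}.
\end{proof}

\subsection{Dimension of the space of trilinear forms}

\begin{theorem}\label{mult}
Let $(a,b)\in\mathfrak P$ with $a_3,b_3\notin\Lambda$. Assume one of the following conditions:

\quad $i)$ $a_1,b_1,a_2,b_2\notin\Lambda$;

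\quad $ii)$ $a_1,b_2\notin\Lambda^*$, or $a_2,b_1\notin\Lambda^*$;

\quad $iii)$ $\sigma_0,\sigma_3\notin\Lambda$.

\noindent Then $\Tri(a,b)=\Tri^{alg}(a,b)$, and this space has dimension $r+1$. In case $i)$, the map $T\mapsto\big(T(\Phi_j\otimes1)\big)_{0\le j\le r}$ is an isomorphism onto $\mathbb C^{r+1}$.
\end{theorem}
\begin{proof}
By Proposition \ref{lower} it suffices to show that $\dim\Tri^{alg}(a,b)\le r+1$. In case $i)$, the map in the statement is injective by Lemma \ref{det} and Proposition \ref{red}.

In case $ii)$, twist so as to replace $(a_1,b_1,a_2,b_2)$ by $(a_1+N,b_1-N,a_2-N,b_2+N)$. The parameter stays in $\mathfrak P$, and $i)$ holds when $|N|$ is large and $N$ has the appropriate sign.

In case $iii)$, $\beta(\sigma_0+l)\beta(\sigma_3+l)\neq0$ for all $l\in\mathbb N$. By Proposition \ref{BS}, the map $T\mapsto h^{2N}T$ is injective. After a twist, its target is the space of forms for which each of $a_1,b_1,a_2,b_2$ is increased by $N$. For large $N$ this is case $i)$.
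\end{proof}

\begin{theorem}\label{irred}
Let $I(a_i,b_i)$, $i=1,2,3$, be irreducible. Then
\[\dim\Tri(a,b)=\begin{cases}r+1&\text{if }\sum(a_i-b_i)\in2\mathbb Z,\\ 0&\text{otherwise.}\end{cases}\]
Every invariant trilinear form on the $K$-finite vectors is continuous.
\end{theorem}
\begin{proof}
By Lemma \ref{cyclic}, none of the six parameters lies in $\Lambda^*$, and this property is unaffected by twists. Apply Lemma \ref{det} and Theorem \ref{mult} $i)$.
\end{proof}

No condition is imposed on the $\sigma_i$, so the theorem holds even when several poles of $T_s$ meet.

Let $\mathcal E$ be the set of $(a,b)\in\mathfrak P$ such that, for some numbering of the three representations, each of the pairs
\[\{a_1,b_2\},\qquad\{a_2,b_1\},\qquad\{\sigma_0,\sigma_3\}\]
contains an element of $\Lambda^*$. The functions $a_1,b_1,a_2,b_2,\sigma_0$ are coordinates on $\mathfrak P$, and $\sigma_3=\lambda_1+\lambda_2-\rho-\sigma_0$. Hence $\mathcal E$ is a locally finite union of affine subspaces of codimension three.

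\begin{theorem}\label{codim}
For $(a,b)\in\mathfrak P\setminus\mathcal E$, the space $\Tri(a,b)=\Tri^{alg}(a,b)$ has dimension $r+1$.
\end{theorem}
\begin{proof}
If all six parameters were in the group $\Lambda^*$, then so would be $\sigma_0$, and $(a,b)$ would be in $\mathcal E$. After renumbering, we may thus assume that $a_3$ or $b_3$ is not in $\Lambda^*$. Twisting $I_3$ and $I_1$ in opposite directions, we arrange that $a_3,b_3\notin\Lambda$. This does not change the $\sigma_i$, nor the classes of the parameters modulo $\mathbb Z$. One of the three pairs avoids $\Lambda^*$, so $ii)$ or $iii)$ of Theorem \ref{mult} applies.
\end{proof}

\section{The family $\big(\widetilde T_s\big)_{s\in\mathbb C^6}$}

\subsection{The holomorphic normalization}

Define
\[\widetilde T_s=\frac{T_s}{\GO(\sigma_0)\,\GO(\sigma_1)\,\GO(\sigma_2)\,\GO(\sigma_3)}\ ,\]
and let $\widetilde\tau_s$ be the corresponding form on $\mathcal A$. For $T=T_s$, identity \eqref{bs} becomes
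\begin{equation}\label{bs2}
\widetilde\tau_s(g)=\widetilde\tau_{s+\varepsilon_{12}}(g'')\ .
\end{equation}

\begin{theorem}\label{entire}
The family of distributions $\widetilde T_s$ is entire on $\mathbb C^6$. If no $\sigma_i$ lies in $\Lambda$ and $\dim\Tri(a,b)=r+1$, the forms $\widetilde T_{s+\theta_q\omega}$, $0\le q\le r$, are a basis of $\Tri(a,b)$.
\end{theorem}
\begin{proof}
Suppose that $\widetilde T_s$ has a pole along a hyperplane $Z$. We claim that it has a pole along $Z+\varepsilon_{12}$. Otherwise \eqref{bs2} shows that no $\widetilde\tau_s(g)$ has a pole along $Z$. At a generic point of $Z$, the leading Laurent coefficient of $\widetilde T_s$ is then a nonzero invariant form whose $\tau$ is zero. But the equation of $Z$ involves only $\sigma_1,\sigma_2,\sigma_3$, so $a_3$ and $b_3$ are not constant on $Z$. Generically they avoid $\Lambda$, and this contradicts Lemma \ref{det}.

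By symmetry the claim also holds for $\varepsilon_{23}$ and $\varepsilon_{31}$. Hence $Z+N(\varepsilon_{12}+\varepsilon_{23}+\varepsilon_{31})$ is a polar hyperplane for every $N\in\mathbb N$. For large $N$ it meets the region of convergence, which is absurd. The second assertion follows from Proposition \ref{mero}.
\end{proof}

The next statement supplies a basis at the remaining irreducible parameters.

\begin{proposition}
On the open subset of $\mathfrak P$ where no $a_i$ or $b_i$ lies in $\Lambda$, the basis of $\Tri(a,b)$ dual to the vectors $\Phi_j\otimes1$ depends holomorphically on $(a,b)$.
\end{proposition}
\begin{proof}
Choose $s$ as an affine function of $(a,b)$, and let $\Pi$ be the matrix with entries $\widetilde T_{s+\theta_q\omega}(\Phi_j\otimes1)$. It is generically invertible. Applying $\Pi^{-1}$ to the $\widetilde T_{s+\theta_q\omega}$ gives the dual basis as a meromorphic family. Along a pole, its leading coefficient would be a nonzero invariant form vanishing on all the $\Phi_j\otimes1$. Theorem \ref{mult} excludes this.
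\end{proof}

The codimension in Theorem \ref{codim} cannot be improved.

\begin{proposition}\label{jump}
On the plane of $\mathfrak P$ given by $a_3=b_3=0$ and $a_1+a_2=b_1+b_2=\rho$, one has $\dim\Tri(a,b)\ge r+2$.
\end{proposition}
\begin{proof}
Replace $(a_1,b_1)$ by $(a_1+t,b_1+t)$. No $\sigma_i$ is constant on this line, so Theorem \ref{entire} allows us to apply Proposition \ref{lower}.

The constant $1$ is an invariant vector of $I(0,0)$. So for any invariant form $T$, the form $T(\cdot\otimes1)$ is an invariant pairing of $I_1$ with $I_2$. The Casimir operator acts on $I(a,b)$ by a quadratic polynomial in $a+b$. Hence this pairing is zero for small $t\ne0$.

At $t=0$ we thus obtain $r+1$ independent forms which vanish when $f_3=1$. The form $\int_Sf_1f_2f_3\,dx$ is invariant too, and does not have this property.
\end{proof}

\subsection{The value on constants}

For $\m\in\mathbb Z^r$ let
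\[(z)_\m=\prod_{j=1}^r\frac{\Gamma(z-\frac d2(j-1)+m_j)}{\Gamma(z-\frac d2(j-1))},\qquad
\gamma_\m(z,z')=\frac{\GO(\rho)}{\GO(\rho+z)\GO(\rho+z')}\,\frac{(-z)_\m}{(\rho+z')_\m}\ .\]
Put $d_\m=\dim\mathcal P_\m$. The idea of writing a triple integral as a trace comes from \cite{ckop}.

\begin{theorem}\label{hyper}
For $\Re\sigma_0$ large enough,
\begin{equation}\label{series}
\widetilde T_s(1,1,1)=\frac1{\GO(\sigma_0)}\sum_{m_1\ge\dots\ge m_r}d_\m\,\gamma_\m(s_{12},s_{21})\,\gamma_\m(s_{23},s_{32})\,\gamma_\m(s_{31},s_{13})\ .
\end{equation}
If $s_{21}=0$, which can be arranged in each fibre, the sum equals its term of index $\m=0$ multiplied by the function
\[{}_3F_2\big(-s_{12},-s_{23},-s_{31}\,;\,\rho+s_{32},\rho+s_{13}\,;\,e\big)\]
of \cite{fk}, chapter XV.
\end{theorem}
\begin{proof}
For $\Re(z+z')>0$, let $J_{z,z'}$ be the operator on $L^2(S)$ with bounded kernel $h(x,x')^zh(x',x)^{z'}$. By \eqref{covh} it intertwines $I(\rho+z',\rho+z)$ with $I(-z,-z')$. In polar coordinates, $J_{z,z'}1$ is Morris's form of the Selberg integral (see \cite{fw}), namely
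\begin{equation}\label{morris}
\int_Sh(x,e)^zh(e,x)^{z'}dx=\frac{\GO(\rho)\,\GO(\rho+z+z')}{\GO(\rho+z)\,\GO(\rho+z')}\ .
\end{equation}
By \eqref{trans}, the eigenvalue of $J_{z,z'}$ on $\mathcal P_\m$ is therefore $\GO(\rho+z+z')\gamma_\m(z,z')$. Now $T_s(1,1,1)$ is the trace of the product of three Hilbert-Schmidt operators of this kind. This proves \eqref{series} when all $\Re\sigma_k>\rho$.

Up to a constant and a sign, $\gamma_\m(z,z')^{-1}$ equals
\[\prod_{j=1}^r\Gamma\Big(1+z+\frac d2(j-1)-m_j\Big)\,\Gamma\Big(1+z'+\frac d2(r-j)+m_j\Big)\ .\]
So $\gamma_\m$ is entire, and is $O\big(\prod_j(1+|m_j|)^{-\Re(\rho+z+z')}\big)$ locally uniformly. As $d_\m$ has polynomial growth, the series converges locally uniformly for $\Re\sigma_0$ large, and \eqref{series} extends to this half-space. Finally $1/(\rho)_\m=0$ when $m_r<0$, which gives the last assertion.
\end{proof}

On the hyperplane $\sigma_3=0$, the factor $\gamma_\m(s_{12},s_{21})$ does not depend on $\m$. The series then reduces to the trace of a product of two operators $J$, which is again an integral \eqref{morris}. By analytic continuation, on the whole of this hyperplane,
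\begin{equation}\label{closed}
\widetilde T_s(1,1,1)=\frac{\GO(\rho)^2}{\GO(\rho+s_{12})\GO(\rho+s_{21})\GO(a_3)\GO(b_3)\GO(\sigma_1)\GO(\sigma_2)}\ .
\end{equation}

\subsection{Rankin-Cohen brackets as residues}

For $k\in\mathbb N$, the bracket of \cite{c} is
\[B^{(k)}_{\lambda,\mu}=\res\circ\,c^{(k)}_{\lambda-\rho,\,\mu-\rho}\Big(\frac\partial{\partial z},\frac\partial{\partial w}\Big)\ ,\]
where $\res$ is the restriction to the diagonal and
\[c^{(k)}_{p,q}(x,y)=(\det x)^{-p}(\det y)^{-q}\det\Big(\frac\partial{\partial x}-\frac\partial{\partial y}\Big)^k\Big((\det x)^{p+k}(\det y)^{q+k}\Big)\ .\]
This is a homogeneous polynomial of degree $rk$, nonzero for generic $p,q$. By \cite{c}, subsection 3.2, for all complex $\lambda,\mu$ the bracket intertwines the tensor product of the holomorphic representations of weights $\lambda,\mu$ with that of weight $\lambda+\mu+2k$.

In weight $\lambda$ the Lie algebra action is generated by $\partial_v$ and $\partial_{P(z)v}+\lambda(z,v)$. The intertwining relations are identities between differential operators with polynomial coefficients, so they hold on any open subset of $\mathbb V$. Conjugation by $(\det x)^b$ turns these generators, for $\lambda=a+b$, into the operators \eqref{XY}. Hence
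\[\mathcal B_k(f_1,f_2)=(\det x)^{b_1+b_2+k}\,B^{(k)}_{\lambda_1,\lambda_2}\big({\det}^{-b_1}f_1\otimes{\det}^{-b_2}f_2\big)\]
is a covariant bi-differential operator from $I_1\times I_2$ to $I(a_1+a_2+k,\,b_1+b_2+k)$. Equivalently,
\[R_k(f_1,f_2,f_3)=\int_S\mathcal B_k(f_1,f_2)\,f_3\,dx\]
belongs to $\Tri(a,b)$ when $(a,b)\in\mathfrak P$ and $\sigma_0=-k$.

\begin{theorem}\label{RC}
On the hyperplane $\sigma_0=-k$ one has $\widetilde T_s=C_k(s)\,R_k$, where $C_k$ is meromorphic and not identically zero.
\end{theorem}
\begin{proof}
It is enough to consider generic points of the hyperplane. There $a_3,b_3,\sigma_3\notin\Lambda^*$ and $R_k\ne0$.

Let first $k=0$, so that $R_0=\int_Sf_1f_2f_3\,dx$. By \eqref{bs2} and the second assertion of Proposition \ref{BS}, $\widetilde\tau_s$ vanishes on $\mathfrak a_1$ when $\sigma_0=0$. So it is a multiple of the evaluation at $(1,\dots,1)$, which is the form $\tau$ attached to $R_0$. By Lemma \ref{det}, $\widetilde T_s=C_0(s)R_0$ with $C_0(s)=\widetilde T_s(1,1,1)$. None of the six arguments in the denominator of \eqref{closed} is constant on the subspace $\sigma_0=\sigma_3=0$. Hence $C_0$ is not identically zero.

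Now let $k\ge1$. For $0\le l<k$ one has $\beta(l-k)\beta(\sigma_3+l)\ne0$, so multiplication by $h^k$ is injective on $\Tri(a,b)$ by Proposition \ref{BS}. The case $k=0$ gives
\[h^k\widetilde T_s=\prod_{l=0}^{k-1}\beta(l-k)\beta(\sigma_3+l)\cdot C_0(s+k\varepsilon_{12})\,R_0\ .\]
On the other hand $h(x,x')^k=\det(x'-x)^k(\det x')^{-k}$, and $\det(x'-x)^k$ is homogeneous of degree $rk$ in $x'-x$. In $\mathcal B_k$, all $rk$ derivatives must fall on this factor. Therefore
\[h^kR_k=\zeta R_0,\qquad\text{where }\ \zeta=B^{(k)}_{\lambda_1,\lambda_2}\big(\det(w-z)^k\big)\]
is a polynomial in $\lambda_1,\lambda_2$. Injectivity shows that $\zeta\ne0$, and that
\[\widetilde T_s=\zeta^{-1}\prod_{l=0}^{k-1}\beta(l-k)\beta(\sigma_3+l)\cdot C_0(s+k\varepsilon_{12})\,R_k\ .\qedhere\]
\end{proof}

When the three representations are irreducible and the bracket is nonzero, it thus spans one line in a space of covariant bilinear operators of dimension $r+1$. This space keeps its dimension as the target weight moves continuously away from $\lambda_1+\lambda_2+2k$.

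\subsection{Further investigations}

The main question left open is the exact multiplicity on the set $\mathcal E$. Lemma \ref{step} suggests an induction on the rank, since $\mathfrak a_l/\mathfrak a_{l+1}$ involves functions of $l$ variables only. A related problem is to distribute the forms among the irreducible constituents of reducible principal series.

The determinant of the matrix $\Pi$ of subsection 4.1 also deserves study. By analogy with the Bernstein-Reznikov integral, it may be expected to factor into Gamma functions, but we have not proved this.

Finally, the brackets of \cite{bck} exist for every simple real Jordan algebra. It would be interesting to find the analogue of the operator $\mathcal R$ in that setting.

\begin{thebibliography}{99}\footnotesize
\bibitem{ao} K. Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. 18 (1987), 545--549.
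\bibitem{at} M. F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. 23 (1970), 145--150.
\bibitem{bc} R. Beckmann, J.-L. Clerc, \emph{Singular invariant trilinear forms and covariant (bi-)differential operators under the conformal group}, J. Funct. Anal. 262 (2012), 4341--4376.
\bibitem{bck} S. Ben Sa\"id, J.-L. Clerc, K. Koufany, \emph{Conformally covariant bi-differential operators on a simple real Jordan algebra}, Int. Math. Res. Not. (2020).
\bibitem{bkz} S. Ben Sa\"id, K. Koufany, G. Zhang, \emph{Invariant trilinear forms on spherical principal series of real rank one semisimple Lie groups}, Internat. J. Math. 25 (2014).
\bibitem{br} J. Bernstein, A. Reznikov, \emph{Estimates of automorphic functions}, Mosc. Math. J. 4 (2004), 19--37.
\bibitem{c} J.-L. Clerc, \emph{Rankin-Cohen brackets on tube-type domains}, arXiv:2003.06133.
\bibitem{c2} J.-L. Clerc, \emph{Singular conformally invariant trilinear forms I, II}, arXiv:1411.3610 and arXiv:1507.01470.
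\bibitem{ckop} J.-L. Clerc, T. Kobayashi, B. \O rsted, M. Pevzner, \emph{Generalized Bernstein-Reznikov integrals}, Math. Ann. 349 (2011), 395--431.
\bibitem{cn} J.-L. Clerc, K.-H. Neeb, \emph{Orbits of triples in the Shilov boundary of a bounded symmetric domain}, Transform. Groups 11 (2006), 387--426.
\bibitem{co1} J.-L. Clerc, B. \O rsted, \emph{The Maslov index revisited}, Transform. Groups 6 (2001), 303--320.
\bibitem{co2} J.-L. Clerc, B. \O rsted, \emph{Conformally invariant trilinear forms on the sphere}, Ann. Inst. Fourier 61 (2011), 1807--1838.
\bibitem{du} C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.
\bibitem{fk} J. Faraut, A. Kor\'anyi, \emph{Analysis on symmetric cones}, Clarendon Press, Oxford, 1994.
\bibitem{fw} P. J. Forrester, S. O. Warnaar, \emph{The importance of the Selberg integral}, Bull. Amer. Math. Soc. 45 (2008), 489--534.
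\bibitem{gss} D. Gourevitch, S. Sahi, E. Sayag, \emph{Analytic continuation of equivariant distributions}, Int. Math. Res. Not. (2019).
\bibitem{jk} K. Johnson, A. Kor\'anyi, \emph{The Hua operators on bounded symmetric domains of tube type}, Ann. of Math. 111 (1980), 589--608.
\bibitem{ko} T. Kobayashi, \emph{Bounded multiplicity theorems for induction and restriction}, J. Lie Theory 32 (2022), 197--238.
\bibitem{kp} T. Kobayashi, M. Pevzner, \emph{Differential symmetry breaking operators II. Rankin-Cohen operators for symmetric pairs}, Selecta Math. 22 (2016), 847--911.
\bibitem{lo} H. Y. Loke, \emph{Trilinear forms of $\mathfrak{gl}_2$}, Pacific J. Math. 197 (2001), 119--144.
\bibitem{mo} V. F. Molchanov, \emph{Tensor products of unitary representations of the three-dimensional Lorentz group}, Math. USSR Izv. 15 (1980), 113--143.
\bibitem{moo} J. M\"ollers, B. \O rsted, Y. Oshima, \emph{Knapp-Stein type intertwining operators for symmetric pairs}, Adv. Math. 294 (2016), 256--306.
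\bibitem{n} R. Nakahama, \emph{Computation of weighted Bergman inner products on bounded symmetric domains and Parseval-Plancherel-type formulas under subgroups}, SIGMA 19 (2023), 049.
\bibitem{oz} B. \O rsted, G. Zhang, \emph{Generalized principal series representations and tube domains}, Duke Math. J. 78 (1995), 335--357.
\bibitem{pz} L. Peng, G. Zhang, \emph{Tensor products of holomorphic representations and bilinear differential operators}, J. Funct. Anal. 210 (2004), 171--192.
\bibitem{sa} S. Sahi, \emph{Unitary representations on the Shilov boundary of a symmetric tube domain}, Contemp. Math. 145 (1993), 275--286.
\end{thebibliography}

\end{document}
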